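\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Moore bound over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
A matrix with $n$ rows, at most $k$ nonzero entries per column, and sufficiently many columns must have a small linearly dependent set of columns.
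Over $\F_2$, the number of columns required is given by Feige's hypergraph Moore bound, which was proved earlier this year.
Over larger fields, the best known result, due to Kocurek and Manohar (2025), requires an extra logarithmic factor.
We determine the density threshold over every field $\F$, with constants that do not depend on the field.
Writing $Q=\min\{|\F|,n/\rho\}$, we show that $O_k(n(Qn/\rho)^{k/2-1})$ columns force a dependent set of size $O_k(\rho\log(en/\rho))$, while a random matrix with a constant factor fewer columns has none of size $\rho$.
The main step is a Moore bound over the integers, with coefficients $\pm1$, which we prove by the polynomial method on a signed Kikuchi graph.
Finite fields are reduced to this case by replacing a primitive element with an indeterminate.
\end{abstract}

\maketitle

\section{Introduction}

A cycle in a graph is a minimal linear dependency among the columns of its signed incidence matrix.
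The Moore bound~\cite{AHL} can therefore be read as a statement about matrices with two nonzero entries per column: if the columns outnumber the rows by a constant factor, then logarithmically many of them are dependent.
This paper concerns the same phenomenon for \emph{$k$-sparse} matrices, those with at most $k$ nonzero entries in each column.
These are the parity-check matrices of low-density parity-check (LDPC) codes, and the size of the smallest dependent set is the distance of the code.

Over $\F_2$, Feige~\cite{Feige} conjectured that $O_k(n(n/\rho)^{k/2-1})$ columns with $n$ rows force a dependent set of size $O_k(\rho\log n)$.
This was proved by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW}, and independently by Schmidhuber and Hastings~\cite{SH}.
Both proofs are specific to the binary case.
The extremal question has long been studied over other finite fields as well~\cite{Lefmann,NV,KM}, and there it takes the following form.

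\begin{problem}[Moore bound over a field]\label{prob}
Let $k\ge3$, let $\F$ be a field, and let $1\le\rho\le n$.
Up to a factor depending only on $k$, how many columns force a $k$-sparse matrix over $\F$ with $n$ rows to have a dependent set of about $\rho$ columns?
As in Feige's conjecture, a logarithmic factor is allowed in the size of the set, but not in the number of columns.
\end{problem}

We solve this problem for all fields at once.

\begin{theorem}[Moore bound over a field]\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ with the following property.
Let $\F$ be a field with $q$ elements, where $q=\infty$ is allowed, let $1\le\rho\le n$, and put $Q\coloneqq\min\{q,n/\rho\}$.
Then every $k$-sparse $n\times m$ matrix over $\F$ with
\begin{equation}\label{eq:threshold}
m\ge C_k\, n\left(\frac{Qn}{\rho}\right)^{\frac k2-1}
\end{equation}
has a linearly dependent set of at most $C_k\rho\log(en/\rho)$ columns.
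\end{theorem}

\begin{theorem}[Matching construction]\label{thm:lower}
For every $k\ge3$ there is a constant $c_k>0$ such that, for $\F,n,\rho,Q$ as above with $n\ge k$, some $k$-sparse matrix over $\F$ with $n$ rows and $\lfloor c_kn(Qn/\rho)^{k/2-1}\rfloor$ columns has no linearly dependent set of at most $\rho$ columns.
\end{theorem}

The threshold thus grows like $q^{k/2-1}$ until $q$ reaches $n/\rho$, and after that it stays at $n(n/\rho)^{k-2}$.
The two theorems differ by a factor $\log(en/\rho)$ in the size of the dependent set.
The same gap is present over $\F_2$, and we do not close it.

Because~\eqref{eq:threshold} contains no factor of $\log n$, it also applies to codes of constant rate.

\begin{corollary}\label{cor:ldpc}
Fix $k\ge3$, a field with $q$ elements, and $0<\eta<1$, and put
$\theta_*\coloneqq\min\{q\eta^{2/(k-2)},\eta^{1/(k-2)}\}$.
For all large $m$ with $\eta m$ an integer, the best relative distance of a code with a $k$-sparse $\eta m\times m$ parity-check matrix lies between $\Omega_k(\eta\theta_*)$ and $O_k(\eta\theta_*\log(e/\eta))$.
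\end{corollary}

Most of the work goes into a statement that involves no field.
A \emph{signed cover} of a hypergraph $H$ on $[n]$ is a nonzero vector $z\in\{-1,0,1\}^H$ such that
\[
\sum_{E\in H}z_E\one_E=0\quad\text{in }\Z^n,
\]
and its \emph{size} is $|\supp z|$.
In other words, it is a pair of disjoint sets of hyperedges that give every vertex the same degree.

\begin{theorem}[Moore bound over the integers]\label{thm:signed}
For every $k\ge2$ there is a constant $A_k$ such that, for $1\le\rho\le n$, every $k$-uniform hypergraph on $n$ vertices with at least $A_kn(n/\rho)^{k/2-1}$ hyperedges (repetitions allowed) has a signed cover of size at most $40k\rho\log(en/\rho)$.
\end{theorem}

The support of a signed cover is an even cover, so this strengthens Feige's conjecture at the same density.
Unlike an even cover, a signed cover is a dependency in every characteristic, including zero.

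\subsection{Related Work}
Lefmann, Pudl\'ak, and Savick\'y~\cite{LPS} studied sparse binary matrices with no dependent set of a given constant size, and Lefmann~\cite{Lefmann} extended the question to $\F_q$.
For a fixed finite field, Naor and Verstra\"ete~\cite{NV} showed that the exponent of $n$ tends to $k/2$ as that size grows.
For general $\rho$ over $\F_2$, the Kikuchi graphs of~\cite{WEM} led to Feige's bound with a polylogarithmic loss~\cite{GKM}, then with one logarithm~\cite{HKM}, and then with a smaller power of it for odd $k$~\cite{HKMMS}.
The loss was removed in~\cite{BKNPW,SH}, and the size $O(\rho\log(en/\rho))$ appears in~\cite{SH}.

The closest earlier result is that of Kocurek and Manohar~\cite{KM}.
They showed that
\[
O(n)\left(\frac{(q-1)n}{\rho}\right)^{\frac k2-1}\log((q-1)n)
\]
columns over $\F_q$ force a dependent set of size $\rho\log((q-1)n)$.
To our knowledge this was the best bound at general $\rho$ for every $q>2$.
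Theorem~\ref{thm:main} removes the logarithm from the number of columns, and saves a further factor $(q\rho/n)^{k/2-1}$ when $q>n/\rho$.

When $q>n/\rho$ we use only the zero pattern of the matrix, by finding a few columns that meet fewer rows than their number.
This is an instance of a question of Feige and Wagner~\cite{FW} on small dense subhypergraphs, which was answered up to polylogarithmic factors for graphs in~\cite{JST} and for hypergraphs in~\cite{KW}.
We include a short proof of the case we need, with a single logarithm.
The new ideas of this paper concern the range $q\le n/\rho$.

\subsection*{Attribution and Use of AI}
The key idea we borrow is from~\cite{BKNPW}: low-degree interpolation bounds the density of a ball in a Kikuchi graph, and this forces balls to grow.
Lemma~\ref{lem:poly} is their polynomial method lemma, stated over $\R$; related density bounds appear in~\cite{HLW,Pab}.
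The bucket decomposition and the two copies of the vertex set come from~\cite{GKM,HKM}.
Kikuchi graphs on sparse vectors were used in~\cite{KM}, and a lift that remembers the hyperedges traversed was used in~\cite{SH}.
Expanding powers of an indeterminate into shifts is familiar from quasi-cyclic and convolutional LDPC codes~\cite{TSSFC}.
Theorem~\ref{thm:lower} is a standard first moment calculation.

This paper was written by an AI model and has not been refereed.

\subsection*{Notation}
Logarithms are natural, and we abbreviate
\[
\theta\coloneqq\rho/n\in(0,1],\qquad \Lambda\coloneqq\log(e/\theta)\ge1 .
\]
We write $\one_E$ for the indicator vector of a set $E$, and $\eps_E$ for the standard basis vector indexed by a hyperedge $E$.
The \emph{weight} of a vector is its number of nonzero entries.
A graph $G$ has vertex set $V(G)$ and edge set $\EE(G)$.

\section{Proof of Theorem~\ref{thm:signed}}\label{sec:signed}

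Put $\Delta\coloneqq8\cdot4^k$ and $A_k\coloneqq192k^28^k\Delta^2$.
Let $H$ be a $k$-uniform hypergraph on $[n]$ whose number of hyperedges satisfies
\begin{equation}\label{eq:density}
m\ge A_kn\theta^{1-k/2}.
\end{equation}
Two equal hyperedges form a signed cover of size $2$, so we assume that $H$ is simple.

\subsection{Proof Sketch}
The argument of~\cite{BKNPW} walks on sets of $\ell$ vertices and records the parity with which each hyperedge has been used.
It calls this record the \emph{palette}.
If there is no small even cover, then each point of a ball is singled out by a polynomial of degree $\ell$ in the palette.
The ball then has average degree $O(\ell)$, and so it must keep growing.

Running this directly over $\F_q$ is too costly, because testing whether a coordinate has a given value takes degree $q-1$.
We work over the integers instead, with three changes.

First, a \emph{state} is a vector $y$ with $\ell=O(\rho)$ nonzero entries, each equal to $\pm1$.
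Testing an entry now takes degree $2$.
Second, a step adds one hyperedge and subtracts another that shares a common part with it, and the common part cancels.
This treats even and odd $k$ together.
Third, we need to keep the coefficients in $\{-1,0,1\}$.
To do so we make the palette $x$ part of the vertex, and let it range over the whole Boolean cube.
A hyperedge may be added only when its bit is $0$, and subtracted only when its bit is $1$.
This costs a factor $4$ in the average degree, and the difference of any two palettes is then a $\{-1,0,1\}$-vector.

Two nearby vertices with the same state give a small signed cover.
If there are no such vertices, the polynomial method shows that balls triple in size at each step, until they have more vertices than there are states.

\subsection{Hypergraph Decomposition}
For $0\le r\le k-1$, let $\tau_r\coloneqq\lceil\theta^{k/2-r}\rceil$.
Then $\tau_r=1$ for $r\le k/2$, and $\tau_r\le2\theta^{k/2-r}$ for $r\ge k/2$.
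A \emph{bucket of order $r\ge 1$} is a set of $2\tau_r$ hyperedges together with a set $U$ of size $k-r$, its \emph{center}, contained in all of them.
For a hyperedge $E$ in the bucket, we call $\tilde E\coloneqq E\setminus U$ its \emph{residual}.

\begin{lemma}\label{lem:buckets}
For some $1\le r\le k-1$, there is a family $H'\subseteq H$ of at least $m/(2k)$ hyperedges, partitioned into buckets of order $r$, such that a set of size $s\le r$ lies in at most $2\tau_{r-s}$ residuals of any one bucket.
\end{lemma}

\begin{proof}
For $r=1,\dots,k-1$ in turn, remove buckets of order $r$ from $H$ for as long as possible.
After stage $r$, every $(k-r)$-set lies in fewer than $2\tau_r$ remaining hyperedges.
After the last stage, every vertex lies in fewer than $4\theta^{1-k/2}$ remaining hyperedges, so at most $m/2$ hyperedges remain by~\eqref{eq:density}.
Hence some stage $r$ removes at least $m/(2k)$ hyperedges, and we let $H'$ consist of these.

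Consider a bucket from this stage with center $U$, and an $s$-set $T$ disjoint from $U$.
If $0<s<r$, then $U\cup T$ was in fewer than $2\tau_{r-s}$ remaining hyperedges after stage $r-s$.
The case $s=0$ is the size of the bucket, and the case $s=r$ holds because $H$ is simple.
\end{proof}

Fix $r$ and $H'$ as in the lemma.
In each bucket, color $\tau_r$ hyperedges green and the other $\tau_r$ blue.
Define $u_E\in\Z^{[n]\times\{1,2\}}$ to be the indicator of $\tilde E\times\{1\}$ if $E$ is green, and of $\tilde E\times\{2\}$ if $E$ is blue.
For $z\in\R^{H'}$, let $Mz\coloneqq\sum_Ez_Eu_E$.
Call $z$ \emph{neutral} if its entries sum to zero on every bucket.
Then
\begin{equation}\label{eq:neutral}
z\text{ is neutral and }Mz=0\quad\Longrightarrow\quad\sum_{E\in H'}z_E\one_E=0 .
\end{equation}
Indeed, neutrality cancels the centers, and adding the two halves of $Mz$ gives $\sum_Ez_E\one_{\tilde E}=0$.

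\subsection{Reduction to a Dense Subgraph}
Let $a\coloneqq\lfloor r/2\rfloor$ and $b\coloneqq\lceil r/2\rceil$.
A \emph{state} is a vector in $\{-1,0,1\}^{[n]\times\{1,2\}}$, and $Y_\ell$ denotes the set of states of weight $\ell$.

\begin{definition}[Moves]
A \emph{move} is a triple $(y,E,F)$, where $y$ is a state, $E$ is green, $F$ is blue and in the same bucket as $E$, and:
\begin{enumerate}
\item on $\supp u_E$, the state $y$ has $a$ entries equal to $-1$ and $b$ entries equal to $0$;
\item on $\supp u_F$, the state $y$ has $b$ entries equal to $1$ and $a$ entries equal to $0$.
\end{enumerate}
Its \emph{tail} is $y$ and its \emph{head} is $y+u_E-u_F$.
A hyperedge $E'\in H'$ is \emph{active} at a state if that state has at least $a$ nonzero entries on $\supp u_{E'}$.
The move is \emph{good} if at most $\Delta$ hyperedges of its bucket are active at the tail, and the same holds at the head.
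\end{definition}

A move erases $r$ nonzero entries and creates $r$ new ones, so its head is a state of the same weight as its tail.
Both $E$ and $F$ are active at both ends.

\begin{proposition}\label{prop:moves}
There is an integer $1\le\ell\le4k\rho$ such that at least $192k\rho\Delta^2|Y_\ell|$ good moves have their tail in $Y_\ell$.
Moreover, $\log|Y_\ell|\le9k\rho\Lambda$.
\end{proposition}

We defer this calculation to Appendix~\ref{app}, and fix such an $\ell$.

\begin{definition}[Signed Kikuchi graph]
The graph $K$ has vertex set $Y_\ell\times\{0,1\}^{H'}$.
The vertex $(y,x)$ has \emph{state} $y$ and \emph{palette} $x$.
For every good move $(y,E,F)$ with $y\in Y_\ell$, and every $x$ with $x_E=0$ and $x_F=1$, there is an undirected edge between
\[
(y,x)\qquad\text{and}\qquad(y+u_E-u_F,\;x+\eps_E-\eps_F).
\]
This edge \emph{belongs} to the bucket containing $E$ and $F$.
\end{definition}

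Each vertex of $K$ lies on at most $\Delta^2$ edges belonging to any one bucket.
To see this, note that such an edge is determined by the vertex and the pair $(E,F)$, since the bit $x_E$ tells which end the vertex is.
Both $E$ and $F$ are active at the state of the vertex, and goodness leaves at most $\Delta$ choices for each.

\begin{lemma}[Dense subgraph]\label{lem:core}
The graph $K$ has a nonempty subgraph $K^\star$ of minimum degree at least $48k\rho\Delta^2$.
\end{lemma}

\begin{proof}
Each good move gives an edge for a quarter of all palettes.
These edges are distinct: an edge determines $E$ and $F$ from the two palettes, and the tail is the end with $x_E=0$.
So $|\EE(K)|\ge48k\rho\Delta^2|V(K)|$ by Proposition~\ref{prop:moves}.
Deleting vertices of degree below $48k\rho\Delta^2$ one at a time cannot exhaust this many edges.
\end{proof}

\subsection{From Low Density to Small Signed Covers}
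The next lemma is the heart of the proof.
We show first that it implies the theorem.

\begin{lemma}\label{lem:ball}
Let $R\ge 1$ be an integer, and suppose that $H$ has no signed cover of size at most $4R$.
Let $\mathcal S\subseteq V(K)$ lie in a ball of radius $R$ in $K$.
Then the vertices of $\mathcal S$ have distinct states, and
\[
|\EE(K[\mathcal S])|\le2\ell\Delta^2|\mathcal S| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:signed} from Lemma~\ref{lem:ball}]
Let $R\coloneqq\lfloor9k\rho\Lambda\rfloor+1$, so that $4R\le40k\rho\Lambda$.
Suppose that $H$ has no signed cover of size at most $4R$.
Let $B_j$ be the ball of radius $j$ in $K^\star$ around a fixed vertex.
For $j<R$, every edge of $K^\star$ meeting $B_j$ lies inside $B_{j+1}$, and $B_{j+1}$ lies in a ball of radius $R$ in $K$.
Lemmas~\ref{lem:core} and~\ref{lem:ball} give
\[
48k\rho\Delta^2|B_j|\le2|\EE(K[B_{j+1}])|\le4\ell\Delta^2|B_{j+1}|\le16k\rho\Delta^2|B_{j+1}| .
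\]
Therefore $|B_R|\ge3^R>|Y_\ell|$.
This is impossible, since the vertices of $B_R$ have distinct states.
\end{proof}

\subsection{Density Bound via Polynomial Method}

\begin{lemma}[cf.~\cite{BKNPW}]\label{lem:poly}
Let $I$ be a finite set partitioned into blocks, and let $G$ be a graph on a finite set $S\subseteq\R^I$.
Suppose that the ends of each edge differ only within one block, and that each vertex lies on at most $D$ edges of any one block.
Suppose also that the indicator function of each point of $S$ agrees on $S$ with a real polynomial of degree at most $d$.
Then $|\EE(G)|\le Dd|S|$.
\end{lemma}

\begin{proof}
Monomials of degree at most $d$ span $\R^S$, so some $|S|$ of them form a basis.
For a block $\beta$, let $N_\beta$ count the basis monomials that involve a variable of $\beta$.
Each monomial involves at most $d$ blocks, so $\sum_\beta N_\beta\le d|S|$.

Let $G_\beta$ be the graph on $S$ formed by the edges of the block $\beta$, and let $c_\beta$ be its number of components.
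The other $|S|-N_\beta$ basis monomials are linearly independent and constant on each component of $G_\beta$.
Hence $|S|-c_\beta\le N_\beta$.
A component with $v$ vertices has at most $D(v-1)$ edges, so $|\EE(G_\beta)|\le D(|S|-c_\beta)\le DN_\beta$.
Summing over $\beta$ finishes the proof.
\end{proof}

\subsection{Interpolation on a Ball}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $(y_0,x_0)$ be the center of the ball.
Crossing an edge of $K$ changes two bits of the palette, preserves the sum of the palette on each bucket, and preserves $y-Mx$.
So every $(y,x)\in\mathcal S$ satisfies $y=L(x)$, where $L$ is the affine map
\[
L(X)\coloneqq y_0+M(X-x_0).
\]
In particular, the vertices of $\mathcal S$ have distinct palettes.

Take distinct vertices $(y,x),(y',x')\in\mathcal S$, and put $z\coloneqq x-x'$.
This is a nonzero neutral $\{-1,0,1\}$-vector of weight at most $4R$, and $Mz=y-y'$.
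If $y=y'$, then $z$ is a signed cover by~\eqref{eq:neutral}, contrary to assumption.
This proves that the states are distinct.

For $(y,x)\in\mathcal S$, consider the polynomial of degree at most $2\ell$ given by
\[
f_y(X)\coloneqq\prod_{c\in\supp y}\frac{L(X)_c\,\bigl(L(X)_c+y_c\bigr)}{2}.
\]
At the palette of $(y',x')\in\mathcal S$, the factor indexed by $c$ equals $1$ if $y'_c=y_c$, and equals $0$ if $y'_c\in\{0,-y_c\}$.
Since $y$ and $y'$ have the same weight, $f_y(x')$ is $1$ if $y'=y$ and $0$ otherwise.
The states are distinct, so $f_y$ is the indicator of $x$ among the palettes of $\mathcal S$.
Now apply Lemma~\ref{lem:poly} to these palettes, with the buckets as blocks, $D=\Delta^2$, and $d=2\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that every column has exactly $k$ nonzero entries.
To arrange this, append $k$ rows and fill in ones as needed.
A dependency in the new matrix is also one in the old matrix, and replacing $n$ by $n+k\le(k+1)n$ only affects $C_k$.
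Write $W$ for the matrix and $S_j\subseteq[n]$ for the support of its $j$th column.

\subsection{Small Field Case}
Suppose that $q\le n/\rho$, so that $Q=q$, and that $C_k\ge2^{k/2}A_k$.
Let $\gamma$ generate the multiplicative group of $\F$.
For $v\in S_j$, write $W_{vj}=\gamma^{\alpha(v,j)}$ with $0\le\alpha(v,j)\le q-2$.

Form a $k$-uniform hypergraph on the $2qn$ vertices $[n]\times\{0,\dots,2q-1\}$, with the $qm$ hyperedges
\[
E_{j,s}\coloneqq\{(v,\alpha(v,j)+s):v\in S_j\},\qquad j\in[m],\quad 0\le s\le q-1 .
\]
The sums $\alpha(v,j)+s$ are taken in $\Z$, with no reduction modulo $q-1$.
By~\eqref{eq:threshold},
\[
qm\ge A_k\cdot2qn\left(\frac{2qn}{\rho}\right)^{\frac k2-1}.
\]
Theorem~\ref{thm:signed} therefore gives a signed cover $(z_{j,s})$ of size at most
\[
40k\rho\log(2eqn/\rho)\le80k\rho\Lambda ,
\]
where we used $q\le n/\rho$.

Let $T$ be an indeterminate, and define $P_j(T)\coloneqq\sum_sz_{j,s}T^s\in\F[T]$.
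Since $\pm1\ne0$ in $\F$, these polynomials are not all zero.
At most $80k\rho\Lambda$ of them are nonzero.
For every row $v$, we have
\begin{equation}\label{eq:polyrel}
\sum_{j:\,v\in S_j}T^{\alpha(v,j)}P_j(T)=0\quad\text{in }\F[T],
\end{equation}
because the coefficient of $T^i$ on the left is the signed degree of the vertex $(v,i)$.

It may happen that every $P_j$ vanishes at $\gamma$.
So let $(T-\gamma)^h$ be the largest power of $T-\gamma$ that divides all the $P_j$, and let $\lambda_j$ be the value of $P_j/(T-\gamma)^h$ at $\gamma$.
By the choice of $h$, the vector $\lambda$ is nonzero.
Since $\F[T]$ is a domain, we may cancel $(T-\gamma)^h$ from~\eqref{eq:polyrel} and then set $T=\gamma$.
This gives $W\lambda=0$, and $\lambda$ has weight at most $80k\rho\Lambda$.

\subsection{Large Field Case}
Suppose now that $q>n/\rho$, so that~\eqref{eq:threshold} reads $m\ge C_kn\theta^{2-k}$.
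A set of columns that meets fewer rows than its size is dependent over any field.
It is thus enough to apply the following proposition to the supports $S_j$.

\begin{proposition}\label{prop:hall}
Let $k\ge3$.
Every $k$-uniform hypergraph on $[n]$ with $m\ge32kn\theta^{2-k}$ hyperedges (repetitions allowed) has a set of at most $9k\rho\Lambda$ hyperedges that outnumber the vertices they cover.
\end{proposition}

\begin{proof}
In each hyperedge, call two vertices its \emph{ends} and the other $k-2$ its \emph{legs}.
Let $Z\subseteq[n]$ contain each vertex independently with probability $\theta$.
Given that the legs of a fixed hyperedge lie in $Z$, the expected size of $Z$ is at most $k-2+\rho\le k\rho$.
So $|Z|\le2k\rho$ with conditional probability at least $1/2$.
Hence there is a set $Z$ with $|Z|\le2k\rho$ containing the legs of at least $m\theta^{k-2}/2\ge16kn$ hyperedges.

The ends of these hyperedges form a multigraph on $[n]$.
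Repeatedly deleting vertices of degree less than $8k$ leaves a multigraph $G$ with at least $8kn$ edges and minimum degree at least $8k$.
Put $t\coloneqq\lfloor(2k+2)\rho\rfloor+1\le3k\rho$.
If $|V(G)|\le\rho$, then any $t$ edges of $G$ give hyperedges covering at most $(2k+1)\rho<t$ vertices, and we are done.

Otherwise, choose $X_0\subseteq V(G)$ of size $\lceil\rho\rceil\le2\rho$, and let $X_j$ be the set of vertices within distance $j$ of $X_0$.
As $|X_j|\le n$ for all $j$, some $j\le\log(n/\rho)$ has $|X_{j+1}|\le3|X_j|$.
The set $X_{j+1}$ spans at least $4k|X_j|$ edges.
A breadth-first forest on $X_{j+1}$ rooted at $X_0$ uses at most $3|X_j|$ of them, so at least $(4k-3)\rho\ge t$ lie outside the forest.

Select $t$ of these edges, along with the forest paths from their endpoints to $X_0$.
The number $N$ of selected edges is at most $t(1+2(j+1))\le9k\rho\Lambda$.
Every endpoint outside $X_0$ is joined to its parent by one of the $N-t$ selected forest edges.
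The corresponding hyperedges therefore cover at most $|Z|+|X_0|+N-t<N$ vertices.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:ldpc}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_k\coloneqq(6ek)^{-k}/9$, and let $m$ be the stated number of columns.
Fix a set $\Sigma\subseteq\F\setminus\{0\}$ of size $\sigma\coloneqq\min\{q-1,\lfloor n/\rho\rfloor\}$, so that $Q/2\le\sigma\le n/\rho$.
Give each column a uniformly random support of size $k$, and fill it with uniformly random elements of $\Sigma$, all independently.

A minimal dependent set of $t\ge2$ columns has rank $t-1$, and its kernel vector has no zero entry.
Each row that it meets is thus met at least twice.
So the number $v$ of such rows satisfies $t-1\le v\le kt/2$.

Fix $t$ columns, and condition on supports that meet exactly $v$ rows.
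For these columns to be minimally dependent, some $t-1$ of the rows must determine the kernel vector up to scaling, and that vector must have no zero entry.
There are at most $2^v$ choices of these rows.
Given their entries, each remaining row is orthogonal to the kernel vector with probability at most $1/\sigma$, independently.
The expected number of minimal dependent sets of size $t\le\rho$ is therefore at most
\[
\left(\frac{em}{t}\right)^t\sum_{v}\left(\frac{en}{v}\right)^v\left(\frac vn\right)^{kt}2^v\sigma^{t-1-v}
\le\left(\frac{em}{t}\right)^t(2ek)^{kt}\left(\frac tn\right)^{kt}\sigma^t\sum_v\left(\frac{n}{t\sigma}\right)^v .
\]
Since $n/(t\sigma)\ge1$, the last sum is at most $2^{kt}(n/(t\sigma))^{kt/2}$.
The expectation is then at most
\[
\left[e(4ek)^k\,\frac mn\left(\frac{t}{n\sigma}\right)^{\frac k2-1}\right]^t\le\left[e(4ek)^k2^{k/2}c_k\right]^t\le3^{-t}.
\]
These bounds sum to less than $1$, so some outcome has no dependent set of at most $\rho$ columns.
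\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldpc}]
Let $n\coloneqq\eta m$ and $\phi(\theta)\coloneqq\min\{(q/\theta)^{k/2-1},\theta^{2-k}\}$.
The threshold in both theorems is a constant multiple of $n\phi(\rho/n)$.
We have $\phi(\theta_*)=1/\eta$, and $\phi(\mu\theta)\le\mu^{1-k/2}\phi(\theta)$ for $\mu\ge1$.
For the lower bound, apply Theorem~\ref{thm:lower} with $\rho=c_k^{2/(k-2)}\theta_*n$ and discard surplus columns.
For the upper bound, apply Theorem~\ref{thm:main} with $\rho=C_k^{2/(k-2)}\theta_*n$, noting that $\theta_*\ge\eta^2$.
If this $\rho$ exceeds $n$, use instead that any $n+1$ columns are dependent.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:moves}}\label{app}

Let $p\coloneqq\theta/4$.
Draw a random state $y$ with independent entries, each equal to $1$ or $-1$ with probability $p$ apiece, and to $0$ otherwise.
Its expected weight is $4pn=\rho$.
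Given its weight $\ell$, it is uniform on $Y_\ell$.

Fix a green $E$ and a blue $F$ in one bucket, and put $J\coloneqq\supp u_E\cup\supp u_F$.
The triple $(y,E,F)$ is a move with probability at least $(p(1-2p))^r\ge(\theta/8)^r$.
Condition on any values of $y$ on $J$ that make it a move.
We claim that, with probability at least $1/2$, the move is good and $y$ has weight at most $4k\rho$.

The conditional expected weight is at most $r+\rho\le k\rho$.
So the weight exceeds $4k\rho$ with probability at most $1/4$.

Next, let $E'$ be a green hyperedge of the bucket, and put $s\coloneqq|\tilde E'\cap\tilde E|$.
The head and the tail agree outside $J$.
So if $E'$ is active at either end, then $y$ has at least $a-s$ nonzero entries on $\supp u_{E'}\setminus J$.
This has probability at most $2^r\theta^{\max\{a-s,0\}}$.
By Lemma~\ref{lem:buckets}, each of the $2^r$ possible intersections $\tilde E'\cap\tilde E$ arises from at most $2\tau_{r-s}$ hyperedges $E'$.
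Furthermore,
\[
\tau_{r-s}\,\theta^{\max\{a-s,0\}}\le2 .
\]
This is clear if $r-s\le k/2$, when $\tau_{r-s}=1$.
Otherwise the left side is at most $2\theta^{k/2-r+s}\theta^{a-s}=2\theta^{k/2-b}$, and $b=\lceil r/2\rceil\le k/2$ because $r\le k-1$.

The expected number of green hyperedges of the bucket that are active at either end is thus at most $4^{r+1}\le4^k$.
The same bound holds for blue hyperedges, with $F$ in place of $E$.
Since $\Delta=8\cdot4^k$, Markov's inequality shows that the move fails to be good with probability at most $1/4$.
This proves the claim.

There are at least $m/(4k\tau_r)$ buckets, and each contains $\tau_r^2$ pairs $(E,F)$.
Count the good moves with tail $y$, taking the count to be zero when $y$ has weight above $4k\rho$.
Using $\tau_r\theta^r\ge\theta^{k/2}$ and~\eqref{eq:density}, the expectation of this count is at least
\[
\frac{m\tau_r}{4k}\cdot\frac12\left(\frac\theta8\right)^r\ge\frac{m\theta^{k/2}}{k8^k}\ge\frac{A_k\rho}{k8^k}=192k\rho\Delta^2 .
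\]
The same lower bound must then hold conditionally on some weight $\ell\le4k\rho$.
We have $\ell\ge1$, because the tail of a move has weight at least $r$.
This is the first assertion.

For the second, note that $|Y_\ell|p^\ell\le(1+2p)^{2n}\le e^\rho$.
Hence
\[
\log|Y_\ell|\le\rho+4k\rho\log(4/\theta)\le9k\rho\Lambda. \pushQED{\qed}\qedhere\popQED
\]

\begin{thebibliography}{HKM{\textsuperscript{+}}24}

\bibitem[AHL02]{AHL}
N.~Alon, S.~Hoory, and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs and Combinatorics}, 18:53--57, 2002.

\bibitem[BKN{\textsuperscript{+}}26]{BKNPW}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
The hypergraph Moore bound.
arXiv:2607.14068, 2026.

\bibitem[Fei08]{Feige}
U.~Feige.
Small linear dependencies for binary vectors of low weight.
In \emph{Building Bridges: Between Mathematics and Computer Science}, pages 283--307. Springer, 2008.

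\bibitem[FW16]{FW}
U.~Feige and T.~Wagner.
Generalized girth problems in graphs and hypergraphs.
Manuscript, 2016.

\bibitem[GKM22]{GKM}
V.~Guruswami, P.~K. Kothari, and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In \emph{STOC}, 2022.

\bibitem[HKM23]{HKM}
J.-T. Hsieh, P.~K. Kothari, and S.~Mohanty.
A simple and sharper proof of the hypergraph Moore bound.
In \emph{SODA}, 2023.

\bibitem[HKM{\textsuperscript{+}}24]{HKMMS}
J.-T. Hsieh, P.~K. Kothari, S.~Mohanty, D.~Munh\'a Correia, and B.~Sudakov.
Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs.
Preprint, 2024.

\bibitem[HLW94]{HLW}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Information and Computation}, 115:248--292, 1994.

\bibitem[JST24]{JST}
O.~Janzer, B.~Sudakov, and I.~Tomon.
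Small subgraphs with large average degree.
\emph{Combinatorica}, 44, 2024.

\bibitem[KM25]{KM}
N.~Kocurek and P.~Manohar.
Spectral refutations of semirandom $k$-LIN over larger fields.
arXiv:2508.18185, 2025.

\bibitem[KW26]{KW}
P.~Kuang and Y.~Wang.
A phase transition for small dense subhypergraphs.
arXiv:2609.23720, 2026.

\bibitem[Lef05]{Lefmann}
H.~Lefmann.
Sparse parity-check matrices over $GF(q)$.
\emph{Combinatorics, Probability and Computing}, 14, 2005.

\bibitem[LPS97]{LPS}
H.~Lefmann, P.~Pudl\'ak, and P.~Savick\'y.
On sparse parity check matrices.
\emph{Designs, Codes and Cryptography}, 12:107--130, 1997.

\bibitem[NV08]{NV}
A.~Naor and J.~Verstra\"ete.
Parity check matrices and product representations of squares.
\emph{Combinatorica}, 28:163--185, 2008.

\bibitem[Pab26]{Pab}
C.~Pabbaraju.
The optimal sample complexity of multiclass and list learning.
arXiv:2604.24749, 2026.

\bibitem[SH26]{SH}
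A.~Schmidhuber and M.~B. Hastings.
A spectral proof of the hypergraph Moore bound.
arXiv:2607.26028, 2026.

\bibitem[TSS{\textsuperscript{+}}04]{TSSFC}
R.~M. Tanner, D.~Sridhara, A.~Sridharan, T.~E. Fuja, and D.~J. Costello.
LDPC block and convolutional codes based on circulant matrices.
\emph{IEEE Transactions on Information Theory}, 50:2966--2984, 2004.

\bibitem[WEM19]{WEM}
A.~S. Wein, A.~El Alaoui, and C.~Moore.
The Kikuchi hierarchy and tensor PCA.
In \emph{FOCS}, 2019.

\end{thebibliography}

\end{document}
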